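\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title[Global controllability of the Navier--Stokes--Voigt equations]{Global controllability of the Navier--Stokes--Voigt equations with no-slip boundary conditions}
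\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier--Stokes--Voigt equations, a nonlinear system of Sobolev--Galpern type, in a bounded domain of dimension two or three with no-slip walls. We prove that a smooth force supported in an arbitrary open set drives any initial state arbitrarily close to any target in any time. This gives a positive answer, for Kelvin--Voigt fluids, to the approximate controllability question of J.-L.~Lions. We then determine the open control regions for which any state can be driven exactly to any other: they are those that cover almost every point for a length of time bounded from below. The main tool is a propagation theorem for vector fields that satisfy a quadratic inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\in\{2,3\}$ and let $\Om\subset\R^N$ be a bounded connected open set with smooth boundary. For $T>0$ we write $Q=\Om\times(0,T)$ and $\Sigma=\partial\Om\times(0,T)$, and we let $\cO$ be a nonempty open subset of $Q$. This paper is about the \emph{Navier--Stokes--Voigt system}
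\begin{equation}\label{NSV}
\left|
\begin{array}{lcl}
y_t-\alpha\Delta y_t-\nu\Delta y+(y\cdot\nabla)y+\nabla p=v1_{\cO}&\mbox{in}&Q,\\[1mm]
\diver y=0&\mbox{in}&Q,\\[1mm]
y=0&\mbox{on}&\Sigma,\\[1mm]
y(\cdot,0)=y_0&\mbox{in}&\Om,
\end{array}
\right.
\end{equation}
where $v$ is the control and $\alpha>0$ is fixed. The viscosity $\nu$ may be any real number. The physical case is $\nu\ge0$, with $\nu=0$ giving the Euler--Voigt system; negative values arise when time is reversed.

Let $\cV$ be the space of divergence-free fields in $C_c^\infty(\Om)^N$, and let $H$ and $V$ be its closures in $L^2(\Om)^N$ and $H^1(\Om)^N$. The state space is
\[
X=H^2(\Om)^N\cap V .
\]
For $y_0\in X$ and $v\in L^2(\cO)^N$, system \eqref{NSV} has a unique solution $y\in H^1(0,T;X)$ (Lemma \ref{lem:wp}). We address the \emph{global controllability problem}:
\begin{quote}\itshape
for arbitrary $y_0,y_1\in X$, can the control be chosen so that $y(\cdot,T)$ is as close to $y_1$ as we wish, or even equal to $y_1$?
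\end{quote}

System \eqref{NSV} was introduced by Oskolkov \cite{Osk} for viscoelastic fluids of Kelvin--Voigt type, and it is also used as a regularization of the Navier--Stokes and Euler equations \cite{CLT}. It combines the two model equations of Sobolev--Galpern type. Its linear part is the incompressible version of the Barenblatt--Zheltov--Kochina (BZK) equation $y_t-\Delta y_t-\Delta y=0$, and its nonlinearity is the vector version of the one in the Benjamin--Bona--Mahony (BBM) equation.

The controllability theory of such equations has mostly been linear or one-dimensional. For the linearized BBM equation on an interval, Micu \cite{Micu} showed that a fixed control gives approximate but not null controllability; see also \cite{ZZ}. For the nonlinear BBM equation on the circle, Rosier and Zhang \cite{RZ} obtained exact controllability with a moving control, in a time depending on the size of the data, and unique continuation was recently proved in \cite{CGN}. In several dimensions, Chaves-Silva and Souza \cite{CS} treated the BZK and linearized BBM equations. They showed that null controllability fails with fixed controls, and that it holds with moving controls under the five geometric hypotheses of \cite{CSZR}. Their paper is our starting point. For \eqref{NSV} itself there are works on optimal control, such as \cite{Kum}, but we know of no published controllability theorem with localized controls.

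For $\alpha=0$, global controllability with no-slip walls is the question raised by J.-L.~Lions \cite{Lions}. The return method, which rests on large potential flows, answers it when the fluid may slip along the wall \cite{Coron,CMS}. With no-slip walls it has been carried out in a rectangle, with the help of a small force distributed over the domain \cite{CMSZ}. The difficulty is that potential flows violate the no-slip condition, and this remains so for $\alpha>0$. The geometric method of Agrachev and Sarychev \cite{AS,Shi} gives global approximate controllability on tori, also for second-grade fluids \cite{NR}, with controls that are Fourier modes and hence act everywhere. Localized controls on the torus are considered in \cite{NeRi}.

Our results involve a single geometric notion.

\begin{definition}
For $x\in\Om$, let $m_\cO(x)$ be the Lebesgue measure of $\{t:(x,t)\in\cO\}$. We say that $\cO$ \emph{sweeps} $\Om$ if $\essinf_\Om m_\cO>0$.
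\end{definition}

A cylinder $\om\times(0,T)$ sweeps $\Om$ only when $\Om\setminus\om$ is a null set. We begin with a negative result, which shows that the obstruction found in \cite{CS} survives the nonlinearity and the pressure.

\begin{theorem}\label{thm:neg}
Assume that $\cO$ does not sweep $\Om$. Then there is a meagre linear subspace $\mathcal R$ of $X$ such that every solution of \eqref{NSV} with $y_0\in X$ and $v\in L^2(\cO)^N$ satisfies
\[
e^{\nu T/\alpha}y(\cdot,T)-y_0\in\mathcal R .
\]
In particular, there are arbitrarily small initial states that cannot be driven to zero.
\end{theorem}

With a fixed control region, approximate controllability is therefore the most one can ask for. Our main result is that it always holds.

\begin{theorem}\label{thm:app}
Let $T>0$, $y_0,y_1\in X$ and $\eps>0$.
\begin{enumerate}
\item[(i)] For every nonempty open set $\cO\subset Q$, there exists $v\in C_c^\infty(\cO)^N$ such that the solution of \eqref{NSV} satisfies
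\[
\|y(\cdot,T)-y_1\|_X<\eps .
\]
\item[(ii)] If $\cO=\om\times(0,T)$, $1\le\kappa<2$ and $\bar y\in L^\kappa(0,T;X)$ is any curve, then $v$ can be chosen so that, in addition, $\|y-\bar y\|_{L^\kappa(0,T;X)}<\eps$.
\end{enumerate}
\end{theorem}

There is no condition on the size of the data, the time, the parameters $\alpha$ and $\nu$, the topology of $\Om$ or the position of the control region. The range $\kappa<2$ is sharp (Remark \ref{rem:two}). In Appendix \ref{app:rough} we prove the same theorem in $V$ for domains with no boundary regularity, and deduce approximate controllability from an arbitrarily small open piece of the boundary.

Theorem \ref{thm:app} leads to the converse of Theorem \ref{thm:neg}, in its strongest form.

\begin{theorem}\label{thm:exact}
Assume that $\cO$ sweeps $\Om$. Then for all $y_0,y_1\in X$ there exists $v\in L^2(\cO)^N$ such that the solution of \eqref{NSV} satisfies $y(\cdot,T)=y_1$.
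\end{theorem}

Thus global exact controllability, local null controllability and the sweeping condition are equivalent. Suppose, as in \cite{CS,CSZR}, that the control region is an open set transported by a flow. If its positions cover $\overline\Om$, then it sweeps $\Om$, by compactness. The other four hypotheses of those papers are not needed for \eqref{NSV}. A related condition governs the heat equation with analytic memory \cite{WZZ}.

Let us describe the proof of Theorem \ref{thm:app}. System \eqref{NSV} is an ordinary differential equation in $X$ with a quadratic nonlinearity $B$. If the state can be moved almost instantly in both directions $\pm h$, then it can also be moved in the direction $-B(h,h)$. This is the saturation principle of Jurdjevic and Kupka \cite{JK}, developed for fluids in \cite{AS}; we use it in a scaling form close to that of \cite{GHM}. It produces only one sign, and in a bounded domain there is no algebra of Fourier modes to supply the other. By duality, we must rule out nonzero fields $\varphi\in H$ that vanish in the control region and satisfy
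\begin{equation}\label{ineq-intro}
\int_\Om\varphi\cdot(h\cdot\nabla)h\,dx\ge0
\end{equation}
for all available directions $h$.

The new step is Proposition \ref{prop:key}, which shows that \eqref{ineq-intro} makes the zero set of $\varphi$ spread. Potential flows are null vectors of this quadratic form. They do not vanish on the wall, but a multipole of high order needs only an exponentially small correction to do so. Since the form is nonnegative, the Cauchy--Schwarz inequality makes its pairing with vortical multipoles exponentially small too, and these pairings determine $\varphi$ in a larger ball. The use of products of special solutions with exponentially small boundary corrections is inspired by the work of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} on the linearized Calder\'on problem, where the hypothesis is an orthogonality relation instead of an inequality. The argument needs $\alpha>0$, and it gives no estimate of the size of the controls.

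\section{Negative Controllability Results}

\subsection{The system as an ordinary differential equation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Om)$. Let $P$ be the orthogonal projector onto $H$, and let $A=-P\Delta$ be the Stokes operator. It is classical that $I+\alpha A$ is an isomorphism from $X$ onto $H$ \cite[Chapter I]{Temam}. We give $X$ the equivalent norm $\|y\|_X=\|(I+\alpha A)y\|$ and set
\[
L=(I+\alpha A)^{-1}P:L^2(\Om)^N\to X .
\]
The restriction of $L$ to $H$ is a compact self-adjoint operator on $H$. Moreover,
\begin{equation}\label{Lprop}
L\nabla g=0\quad\text{for }g\in C^\infty(\R^N),\qquad L(I-\alpha\Delta)w=w\quad\text{for }w\in\cV .
\end{equation}
The continuous linear forms on $X$ are the maps $\ell_\varphi(h)=((I+\alpha A)h,\varphi)$ with $\varphi\in H$, and
\begin{equation}\label{dual}
\ell_\varphi(Lf)=(f,\varphi)\qquad\text{for }f\in L^2(\Om)^N .
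\end{equation}
Applying $L$ to \eqref{NSV}, we obtain the equivalent equation
\begin{equation}\label{ODE}
y'=My-B(y,y)+L(v1_\cO),\qquad M=-\frac\nu\alpha(I-L),\qquad B(y,z)=L\big((y\cdot\nabla)z\big).
\end{equation}
Here $M$ is bounded on $X$ and on $H$. Since $H^2(\Om)\subset L^\infty(\Om)$, we have $\|B(y,z)\|_X\le C\|y\|_X\|\nabla z\|$.

\begin{lemma}\label{lem:wp}
For $y_0\in X$ and $v\in L^2(\cO)^N$, equation \eqref{ODE} has a unique solution $y\in H^1(0,T;X)$ with $y(0)=y_0$. The map $(y_0,v)\mapsto y$ is of class $C^1$ with values in $C([0,T];X)$.
\end{lemma}

\begin{proof}
The vector field is a continuous polynomial on $X$. Local existence, uniqueness and $C^1$ dependence therefore follow from the theory of ordinary differential equations in Banach spaces. The identity
\[
\frac12\frac{d}{dt}\big(\|y\|^2+\alpha\|\nabla y\|^2\big)+\nu\|\nabla y\|^2=(v1_\cO,y)
\]
and Gronwall's lemma bound $\|\nabla y\|$ on bounded time intervals. Then $\|y'\|_X\le C\|y\|_X+\|v1_\cO\|$, so the solution is global.
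\end{proof}

The equation is reversible in the following sense:
\begin{equation}\label{rev}
\text{if $y$ solves \eqref{ODE}, then $-y(T-t)$ solves it with viscosity $-\nu$ and force $(v1_\cO)(T-t)$.}
\end{equation}
In particular, the uncontrolled equation generates a group $(S(t))_{t\in\R}$ on $X$, and $(t,y)\mapsto S(t)y$ is continuous.

\subsection{Navier--Stokes--Voigt with controls that do not sweep}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Write $m=m_\cO$ and consider the bounded operator
\[
\Lambda:L^2(\Om)^N\times H^1(\Om)^N\to H,\qquad \Lambda(F,G)=P(\sqrt m\,F+G).
\]
Let $\mathcal R=(I+\alpha A)^{-1}(\operatorname{Ran}\Lambda)$. By \eqref{ODE},
\[
e^{\nu T/\alpha}y(T)-y_0=L\int_0^Te^{\nu t/\alpha}v1_\cO\,dt+L\int_0^Te^{\nu t/\alpha}\Big(\frac\nu\alpha y-(y\cdot\nabla)y\Big)dt .
\]
The first integral is bounded at $x$ by $C\sqrt{m(x)}\,\|(v1_\cO)(x,\cdot)\|_{L^2(0,T)}$. The second belongs to $H^1(\Om)^N$, because $y\in C([0,T];H^2(\Om)^N)$ and $N\le3$. Hence the left-hand side belongs to $\mathcal R$.

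The range of a bounded operator between Banach spaces is either the whole target space or meagre. It remains to show that $\Lambda$ is not onto. If it were, its adjoint would be bounded below:
\[
\|\psi\|\le C\big(\|\sqrt m\,\psi\|+\|\psi\|_{(H^1)'}\big)\qquad\forall\psi\in H .
\]
Let $x_0\in\Om$ be a Lebesgue point of $m$. Take a divergence-free $\psi\in C_c^\infty(\R^N)^N$ of unit $L^2$ norm, and set $\psi_\delta(x)=\delta^{-N/2}\psi((x-x_0)/\delta)$. As $\delta\to0$, we have $\psi_\delta\rightharpoonup0$ in $L^2$, so $\psi_\delta\to0$ in $(H^1)'$, while $\|\sqrt m\,\psi_\delta\|^2\to m(x_0)$. Thus $m\ge C^{-2}$ almost everywhere, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{rem:two}\rm
Theorem \ref{thm:app}(ii) is false for $\kappa=2$ whenever $\Om\setminus\overline\om\neq\emptyset$. Take a nonzero $w\in\cV$ supported in $\Om\setminus\overline\om$, and let $\bar y(t)=tw$. Suppose that controlled solutions converge to $\bar y$ in $L^2(Q)^N$. Test the equation with $\chi(t)w$, where $\chi\in C_c^\infty(0,T)$, and pass to the limit. This gives $\|w\|^2+(\alpha+\nu t)\|\nabla w\|^2=0$ for all $t\in(0,T)$, which is impossible.
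\end{remark}

\section{Positive Controllability Results}

Theorems \ref{thm:app} and \ref{thm:exact} rest on the following propagation result. We write $B_r(x_0)$ for the open ball of centre $x_0$ and radius $r$.

\begin{proposition}\label{prop:key}
Let $x_0\in\Om$ and $0<r<R:=\dist(x_0,\partial\Om)$. Assume that $\varphi\in H$ vanishes in $B_r(x_0)$ and that
\begin{equation}\label{pos}
\int_\Om\varphi\cdot(h\cdot\nabla)h\,dx\ge0\qquad\text{for all }h=Lf\text{ with }f\in C_c^\infty(B_r(x_0))^N .
\end{equation}
Then $\varphi$ vanishes in $B_\rho(x_0)$, where $\rho=r^{3/4}R^{1/4}$.
\end{proposition}

Its proof uses a moment lemma, which is proved in Appendix \ref{app:mom}. For $n>0$ and $\sigma>0$, set
\begin{equation}\label{Fn}
F_n(\sigma)=\int_0^\infty t^{n-1}e^{-\sigma t}e^{-1/(4\alpha t)}\,dt,\qquad\text{so that}\qquad 0<F_n(\sigma)\le\Gamma(n)\sigma^{-n}.
\end{equation}

\begin{lemma}\label{lem:mom}
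Let $g$ be a distribution with compact support in $(0,\infty)$, and let $n_0\ge2$ and $\mu>0$. If
\[
|\langle g,F_n\rangle|\le C\,\Gamma(n)\mu^{-n}\qquad\text{for }n=n_0,\,n_0+1,\,n_0+2,\dots,
\]
then $g=0$ in $(0,\mu)$.
\end{lemma}

\subsection{Propagation of zeros under a quadratic inequality}\label{sec:key}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We take $x_0=0$, write $B_s=B_s(0)$ and $\Om_r=\Om\setminus\overline{B_r}$, and extend $\varphi$ by zero outside $\Om$. Since $\varphi\in H$ vanishes near the origin,
\begin{equation}\label{grad}
\int\varphi\cdot\nabla g\,dx=0\qquad\forall g\in C^\infty(\R^N\setminus\{0\}).
\end{equation}
Consider the symmetric bilinear form
\begin{equation}\label{beta}
\beta(h,h')=\int_{\Om_r}\varphi\cdot\big[(h\cdot\nabla)h'+(h'\cdot\nabla)h\big]dx,\qquad|\beta(h,h')|\le C\|h\|_{H^2(\Om_r)}\|h'\|_{H^2(\Om_r)} .
\end{equation}
By \eqref{pos}, it is nonnegative on the vector space $\mathcal H=L(C_c^\infty(B_r)^N)$. If $h,h'$ are smooth in $\R^N\setminus\{0\}$, then \eqref{grad} with $g=h\cdot h'$ gives
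\begin{equation}\label{lamb}
\beta(h,h')=\sum_{a,b=1}^N\int\varphi_a\big[h_b(\partial_bh'_a-\partial_ah'_b)+h'_b(\partial_bh_a-\partial_ah_b)\big]dx .
\end{equation}
In particular, $\beta(h,h')=0$ when both fields are gradients.

For a scalar function $g$ and $1\le i\le N$, set
\[
\D_ig=\nabla\partial_ig-(\Delta g)e_i .
\]
This field is always divergence-free. We apply $\D_i$ to solutions $q$ and $Y$ of
\begin{equation}\label{qY}
\Delta q=0,\qquad\alpha\Delta Y=Y\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
Then $\D_iq=\nabla\partial_iq$ is a potential flow, while $\D_iY=\nabla\partial_iY-\alpha^{-1}Ye_i$ carries vorticity.

Given a numerical sequence $(a_k)$ and $s>0$, we write $a_k\preceq s^{-k}$ if $a_k=O(\tilde s^{-k})$ for every $\tilde s\in(0,s)$. A sequence $(g_k)$ in $C^\infty(\R^N\setminus\{0\})$ is called \emph{tame} if
\[
\sup_{|x|\ge s}|\partial^\gamma g_k(x)|\preceq s^{-k}\qquad\text{for every $s>0$ and every multi-index $\gamma$.}
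\]
Derivatives of a tame sequence are again tame. In Claims \ref{c1} and \ref{c2}, $(q_k)$ and $(Y_k)$ are arbitrary tame sequences of real solutions of \eqref{qY}.

\begin{claim}\label{c1}
For all $i,j$, we have $\beta(\D_iq_k,\D_jY_k)\preceq(\rho^2)^{-k}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
We first correct these fields so that they belong to $\mathcal H$. Let $g_k$ stand for $q_k$ or $Y_k$, so that $\Delta(I-\alpha\Delta)g_k=0$ away from the origin. Fix $\theta\in C^\infty(\R^N)$ that vanishes near $0$ and equals $1$ outside $B_{r/2}$. By the first identity in \eqref{Lprop},
\[
h_i[g_k]:=L(I-\alpha\Delta)\D_i(\theta g_k)=-L\big(e_i\,\Delta(I-\alpha\Delta)(\theta g_k)\big).
\]
The function $\Delta(I-\alpha\Delta)(\theta g_k)$ belongs to $C_c^\infty(B_r)$, so $h_i[g_k]\in\mathcal H$. Define the correction $c_i[g_k]$ by
\[
h_i[g_k]=\D_ig_k+c_i[g_k]\qquad\text{in }\Om_r .
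\]

Let $s\in(r,R)$, and let $\tilde\theta\in C^\infty(\R^N)$ vanish in $B_s$ and equal $1$ outside $B_{(s+R)/2}$. The field $\D_i((\theta-\tilde\theta)g_k)$ belongs to $\cV$, so it is fixed by $L(I-\alpha\Delta)$. Therefore
\begin{equation}\label{corr}
c_i[g_k]=L(I-\alpha\Delta)w_k-w_k\quad\text{in }\Om_r,\qquad\text{where }w_k=\D_i(\tilde\theta g_k).
\end{equation}
It follows that $\|c_i[g_k]\|_{H^2(\Om_r)}\le C\|w_k\|_{C^2(\overline\Om)}\preceq s^{-k}$. The correction does not depend on $s$, and $s<R$ is arbitrary. Thus
\begin{equation}\label{sizes}
\|\D_ig_k\|_{H^2(\Om_r)}\preceq r^{-k},\qquad\|c_i[g_k]\|_{H^2(\Om_r)}\preceq R^{-k}.
\end{equation}

Now let $h=h_i[q_k]$, $c=c_i[q_k]$, $h'=h_j[Y_k]$ and $c'=c_j[Y_k]$. Since $\D_iq_k$ is a gradient, $\beta(\D_iq_k,\D_iq_k)=0$. Hence \eqref{beta} and \eqref{sizes} give
\[
\beta(h,h)=2\beta(\D_iq_k,c)+\beta(c,c)\preceq(rR)^{-k},\qquad\beta(h',h')\preceq(r^2)^{-k}.
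\]
As $\beta$ is nonnegative on $\mathcal H$, the Cauchy--Schwarz inequality yields
\[
|\beta(h,h')|\le\beta(h,h)^{1/2}\beta(h',h')^{1/2}\preceq(r^{3/2}R^{1/2})^{-k}=(\rho^2)^{-k}.
\]
Finally,
\[
\beta(\D_iq_k,\D_jY_k)=\beta(h,h')-\beta(c,h')-\beta(\D_iq_k,c').
\]
The last two terms are $\preceq(rR)^{-k}$, and $rR\ge\rho^2$.
\end{proof}

We next separate the components of $\varphi$. Let
\[
G_i=(\Delta-\alpha^{-1})^2\varphi_i,\qquad 1\le i\le N .
\]
This is a compactly supported distribution on $\R^N$ that vanishes in $B_r$.

\begin{claim}\label{c2}
For every $i$ and every multi-index $\gamma$, we have $\langle\partial^\gamma G_i,q_kY_k\rangle\preceq(\rho^2)^{-k}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Derivatives of solutions of \eqref{qY} are solutions, so by Leibniz's rule it suffices to treat $\gamma=0$. Let $q,Y$ solve \eqref{qY}. From \eqref{lamb},
\[
\alpha\,\beta(\D_iq,\D_jY)=\int\big[\partial_i\partial_jq\;\varphi\cdot\nabla Y-\varphi_j\,\nabla\partial_iq\cdot\nabla Y\big]dx .
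\]
The first term is symmetric in $(i,j)$. Hence
\[
S_{ij}(q,Y):=\alpha\beta(\D_iq,\D_jY)-\alpha\beta(\D_jq,\D_iY)=\int\big[\varphi_i\,\nabla\partial_jq\cdot\nabla Y-\varphi_j\,\nabla\partial_iq\cdot\nabla Y\big]dx .
\]
Using \eqref{grad} and $\Delta q=0$, we get
\begin{align*}
\sum_{j=1}^N\big[S_{ij}(\partial_jq,Y)+S_{ij}(q,\partial_jY)\big]
&=\int\varphi_i\sum_{j=1}^N\partial_j(\nabla\partial_jq\cdot\nabla Y)\,dx-\int\varphi\cdot\nabla(\nabla\partial_iq\cdot\nabla Y)\,dx\\
&=\int\varphi_i\,\nabla^2q:\nabla^2Y\,dx .
\end{align*}
On the other hand, \eqref{qY} gives $(\Delta-\alpha^{-1})(qY)=2\nabla q\cdot\nabla Y$. Applying this once more, to each pair $(\partial_jq,\partial_jY)$, we find $(\Delta-\alpha^{-1})^2(qY)=4\nabla^2q:\nabla^2Y$. Therefore
\[
\langle G_i,qY\rangle=4\sum_{j=1}^N\big[S_{ij}(\partial_jq,Y)+S_{ij}(q,\partial_jY)\big].
\]
For $(q,Y)=(q_k,Y_k)$, Claim \ref{c1} applies to every term on the right.
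\end{proof}

\begin{claim}\label{c3}
Let $\chi\in C^\infty(\R)$ have support in $(-\infty,\rho^2)$. Then $\langle\partial^\gamma G_i,\chi(|x|^2)\rangle=0$ for all $i$ and $\gamma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
For $k\ge2$, let $Z_{k,l}$, $1\le l\le N_k$, be a basis of the real homogeneous harmonic polynomials of degree $k$, orthonormal for the uniform probability measure on the unit sphere. We have $N_k\le2k+1$ and, by the addition theorem,
\begin{equation}\label{add}
\sum_{l=1}^{N_k}Z_{k,l}(x)^2=N_k|x|^{2k}.
\end{equation}
With $n=k+N/2-1$, define
\[
q_{k,l}(x)=Z_{k,l}(x)\,|x|^{-2n},\qquad Y_{k,l}(x)=Z_{k,l}(x)\,\frac{F_n(|x|^2)}{\Gamma(n)} .
\]
For any smooth function $F$ of $\sigma=|x|^2$,
\[
\Delta\big(Z_{k,l}F\big)=4Z_{k,l}\big(\sigma F''+(n+1)F'\big).
\]
The expression $\sigma F''+(n+1)F'$ vanishes for $F=\sigma^{-n}$. For $F=F_n$ it equals $F_n/(4\alpha)$, by an integration by parts in \eqref{Fn}. So $q_{k,l}$ and $Y_{k,l}$ solve \eqref{qY}.

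By \eqref{Fn} and \eqref{add}, both functions are bounded in absolute value by $N_k^{1/2}|x|^{2-N-k}$. Interior estimates for the equations \eqref{qY} then show that $(q_{k,l(k)})$ and $(Y_{k,l(k)})$ are tame, for every choice of indices $l(k)$. We choose $l(k)$ to maximize $|\langle\partial^\gamma G_i,q_{k,l}Y_{k,l}\rangle|$. By \eqref{add},
\[
\frac1{N_k}\sum_{l=1}^{N_k}q_{k,l}Y_{k,l}=|x|^{2-N}\,\frac{F_n(|x|^2)}{\Gamma(n)} .
\]
Let $g$ be the distribution on $(0,\infty)$ given by $\langle g,F\rangle=\langle\partial^\gamma G_i,|x|^{2-N}F(|x|^2)\rangle$. It has compact support in $[r^2,\infty)$, and Claim \ref{c2} gives
\[
\frac{\langle g,F_n\rangle}{\Gamma(n)}\preceq(\rho^2)^{-k}.
\]
Lemma \ref{lem:mom}, with $n_0=N/2+1$ and any $\mu<\rho^2$, shows that $g=0$ in $(0,\rho^2)$. The claim follows by taking $F(\sigma)=\sigma^{N/2-1}\chi(\sigma)$.
\end{proof}

We conclude with the argument of Helgason's support theorem \cite[Chapter I]{Hel}. Let us show that
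\begin{equation}\label{poly}
\langle\partial^\gamma G_i,\pi(x)\chi(|x|^2)\rangle=0
\end{equation}
for every polynomial $\pi$, every $\gamma$ and every $\chi$ as in Claim \ref{c3}. For constant $\pi$ this is that claim. The function $\tilde\chi(\sigma)=-\int_\sigma^\infty\chi$ also has support in $(-\infty,\rho^2)$, and
\[
2x_j\,\pi(x)\chi(|x|^2)=\partial_j\big[\pi(x)\tilde\chi(|x|^2)\big]-\partial_j\pi(x)\,\tilde\chi(|x|^2).
\]
So \eqref{poly} follows by induction on the degree of $\pi$.

The compactly supported distribution $\chi(|x|^2)G_i$ thus annihilates all polynomials, and hence is zero. This means that $(\Delta-\alpha^{-1})^2\varphi_i=0$ in $B_\rho$. By ellipticity, $\varphi_i$ is real-analytic in $B_\rho$. It vanishes in $B_r$, and therefore in $B_\rho$.
\end{proof}

\subsection{Navier--Stokes--Voigt with fixed controls}\label{sec:fixed}

Fix a nonempty open set $\om\subset\Om$ and $\kappa\in[1,2)$. In this subsection, a \emph{trajectory} is a solution of
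\[
y'=My-B(y,y)+Lv
\]
on some interval $[0,\tau]$, $\tau>0$, with $v\in C_c^\infty(\om\times(0,\tau))^N$. Its \emph{cost} is $J(y)=\int_0^\tau(1+\|y\|_X^\kappa)\,dt$. The concatenation of two trajectories is a trajectory. For $y_0,y_1\in X$, set
\[
d(y_0,y_1)=\lim_{\eps\to0^+}\,\inf\big\{J(y):\ y(0)=y_0,\ \|y(\tau)-y_1\|_X<\eps\big\}\in[0,\infty].
\]
We will derive Theorem \ref{thm:app} from the following statement.

\begin{proposition}\label{prop:d}
We have $d(y_0,y_1)=0$ for all $y_0,y_1\in X$.
\end{proposition}

\begin{proof}
By its definition, $d(y_0,\cdot)$ is lower semicontinuous and $d(y_0,y_0)=0$. We also have
\begin{equation}\label{tri}
d(y_0,y_2)\le d(y_0,y_1)+d(y_1,y_2).
\end{equation}
Indeed, let $c_1>d(y_0,y_1)$, $c_2>d(y_1,y_2)$ and $\eps>0$. Choose a control that takes $y_1$ to within $\eps$ of $y_2$ at a cost less than $c_2$. By Lemma \ref{lem:wp}, the same control does so from every point of a neighbourhood of $y_1$. That neighbourhood is reached from $y_0$ at a cost less than $c_1$, and \eqref{tri} follows.

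Consequently,
\[
\cK=\{h\in X:\ d(y,y+\lambda h)=0\ \text{ for all }y\in X\text{ and }\lambda\ge0\}
\]
is a closed convex cone. We have to prove that $\cK=X$.

\begin{claim}\label{c4}
If $f\in C_c^\infty(\om)^N$, then $Lf\in\cK$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c4}]
Let $\zeta\in C_c^\infty(0,1)$ have integral $1$, and use the control $v=\tau^{-1}\zeta(t/\tau)f$ from an arbitrary $y_0$. The function $z(t)=y(t)-(\int_0^{t/\tau}\zeta)Lf$ satisfies $z'=My-B(y,y)$. The right-hand side is bounded, uniformly in $\tau$, as long as $\|z-y_0\|_X\le1$. For small $\tau$ we thus have $z=y_0+O(\tau)$ on $[0,\tau]$. Hence $y(\tau)=y_0+Lf+O(\tau)$ and $J(y)=O(\tau)$, so $d(y_0,y_0+Lf)=0$. The same applies to $\lambda f$.
\end{proof}

\begin{claim}\label{c5}
If $h\in\cK$ and $-h\in\cK$, then $-B(h,h)\in\cK$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c5}]
Let $y_0\in X$ and $\lambda\ge1$, and set $z_\lambda(s)=S(\lambda^{-2}s)(y_0+\lambda h)-\lambda h$. Then $z_\lambda(0)=y_0$ and
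\[
z_\lambda'=-B(h,h)+\lambda^{-1}\big[Mh-B(h,z_\lambda)-B(z_\lambda,h)\big]+\lambda^{-2}\big[Mz_\lambda-B(z_\lambda,z_\lambda)\big].
\]
As $\lambda\to\infty$, it follows that $z_\lambda(s)\to y_0-sB(h,h)$ uniformly on $[0,1]$. The uncontrolled trajectory from $y_0+\lambda h$ to $z_\lambda(1)+\lambda h$ lasts $\lambda^{-2}$, so its cost is $O(\lambda^{\kappa-2})$. Since $\pm h\in\cK$,
\[
d(y_0,y_0+\lambda h)=0\qquad\text{and}\qquad d(z_\lambda(1)+\lambda h,z_\lambda(1))=0 .
\]
By \eqref{tri}, $d(y_0,z_\lambda(1))=O(\lambda^{\kappa-2})\to0$. Lower semicontinuity gives $d(y_0,y_0-B(h,h))=0$. The same applies to every multiple of $h$.
\end{proof}

Let $\cK^\circ=\{\varphi\in H:\ell_\varphi\le0\text{ on }\cK\}$. By the Hahn--Banach theorem,
\begin{equation}\label{bipolar}
\cK=\{h\in X:\ \ell_\varphi(h)\le0\ \text{ for all }\varphi\in\cK^\circ\}.
\end{equation}
Let $W$ be the largest open subset of $\Om$ in which all the elements of $\cK^\circ$ vanish. Claim \ref{c4}, applied to $\pm f$, and \eqref{dual} show that $\om\subset W$.

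Suppose that $B_r(x_0)\subset W$ with $r<R=\dist(x_0,\partial\Om)$. Let $h=Lf$ with $f\in C_c^\infty(B_r(x_0))^N$. By \eqref{dual} and \eqref{bipolar} we have $\pm h\in\cK$, so $-B(h,h)\in\cK$ by Claim \ref{c5}. Thus every $\varphi\in\cK^\circ$ satisfies
\[
\int_\Om\varphi\cdot(h\cdot\nabla)h\,dx=\ell_\varphi(B(h,h))\ge0 .
\]
Proposition \ref{prop:key} now shows that $W$ contains the ball of centre $x_0$ and radius $r^{3/4}R^{1/4}$. When this step is repeated, the radii increase to $R$.

Hence, for each $x_0\in W$, the set $W$ contains the ball of centre $x_0$ and radius $\dist(x_0,\partial\Om)$. So $W$ is relatively closed in $\Om$, and $W=\Om$ by connectedness. This says that $\cK^\circ=\{0\}$, and \eqref{bipolar} gives $\cK=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
(i) Choose a nonempty open cylinder $\om\times(t_1,t_2)\subset\cO$, and set $\hat y=S(t_1-T)y_1$. Let $0<\delta<t_2-t_1$. We use no control on $(0,t_1)$. By Proposition \ref{prop:d}, there are $\tau<\delta$ and a smooth control with compact support in $\om\times(t_1,t_1+\tau)$ such that $\|y(t_1+\tau)-\hat y\|_X<\delta$. We use no control afterwards. Then
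\[
y(T)=S(T-t_1-\tau)\,y(t_1+\tau),
\]
which tends to $S(T-t_1)\hat y=y_1$ as $\delta\to0$.

(ii) By density, we may assume that $\bar y$ is Lipschitz continuous and that $\bar y(T)=y_1$. Let $n$ be a large integer and $t_j=jT/n$. We build the control successively on the intervals $[t_j,t_{j+1}]$. Whatever $y(t_j)$ is, Proposition \ref{prop:d} gives a trajectory of cost less than $n^{-2}$, hence of duration $\tau_j<n^{-2}<T/n$, that ends within $1/n$ of $\bar y(t_j)$. We follow it, and use no control on $[t_j+\tau_j,t_{j+1}]$.

The uncontrolled vector field is bounded on bounded sets. So $\|y-\bar y\|_X\le C/n$ on $[t_j+\tau_j,t_{j+1}]$, with $C$ independent of $j$ and $n$. In particular, $\|y(T)-y_1\|_X\le C/n$. Each of the $n$ controlled intervals contributes at most $Cn^{-2}$ to $\int_0^T\|y-\bar y\|_X^\kappa\,dt$. This integral is therefore $O(1/n)$.
\end{proof}

\subsection{Navier--Stokes--Voigt with moving controls}

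We first connect small states.

\begin{proposition}\label{prop:loc}
If $\cO$ sweeps $\Om$, there exists $\delta>0$ such that the conclusion of Theorem \ref{thm:exact} holds whenever $\|y_0\|_X<\delta$ and $\|y_1\|_X<\delta$.
\end{proposition}

\begin{proof}
The map $\Psi(y_0,v)=y(T)$ is of class $C^1$ and $\Psi(0,0)=0$. By the implicit function theorem, it suffices to show that
\[
\partial_v\Psi(0,0):\ v\mapsto\int_0^Te^{(T-t)M}L(v1_\cO)\,dt
\]
maps $L^2(\cO)^N$ onto $X$. Since $(I+\alpha A)e^{sM}L=e^{sM}P$ and $M$ is self-adjoint on $H$, this is equivalent to the observability inequality
\begin{equation}\label{obs}
\|\psi\|^2\le C\iint_\cO|e^{(T-t)M}\psi|^2\,dx\,dt\qquad\forall\psi\in H .
\end{equation}

We prove \eqref{obs} by the usual compactness--uniqueness argument. Expanding the exponential gives $\|e^{\nu s/\alpha}e^{sM}\psi-\psi\|\le C\|L\psi\|$ for $s\in[0,T]$. With $m_0=\essinf m_\cO>0$, we obtain
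\begin{equation}\label{weakobs}
m_0\|\psi\|^2\le\iint_\cO|\psi(x)|^2\,dx\,dt\le C\iint_\cO|e^{(T-t)M}\psi|^2\,dx\,dt+C\|L\psi\|^2 .
\end{equation}
Suppose that \eqref{obs} fails. Then there are unit vectors $\psi_n\rightharpoonup\psi$ in $H$ for which its right-hand side tends to zero. Since $L$ is compact, \eqref{weakobs} gives $L\psi\ne0$, and so $\psi\neq0$. Moreover, $e^{(T-t)M}\psi=0$ in $\cO$.

Let $U\times I\subset\cO$ be a nonempty open cylinder. The function $t\mapsto(e^{(T-t)M}\psi)|_U$ is analytic on $\R$ with values in $L^2(U)^N$, and it vanishes on $I$. It therefore vanishes at $t=T$, that is, $\psi=0$ in $U$. The sets $U$ cover $\{m_\cO>0\}$, which has full measure in $\Om$. Hence $\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $m_0=\essinf m_\cO$, and let $t_-$ and $t_+$ be the infimum and the supremum of $t$ over $\cO$. Then $t_+-t_-\ge m_0$. Set $t_1=t_-+m_0/3$ and $t_2=t_+-m_0/3$, and consider
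\[
\cO_1=\cO\cap\{t<t_1\},\qquad\cO_2=\cO\cap\{t_1<t<t_2\},\qquad\cO_3=\cO\cap\{t>t_2\}.
\]
The open sets $\cO_1$ and $\cO_3$ are nonempty, and $m_{\cO_2}\ge m_0/3$ almost everywhere. Let $\delta$ be given by Proposition \ref{prop:loc} for $\cO_2$ on the interval $(t_1,t_2)$.

By Theorem \ref{thm:app}(i), a control in $\cO_1$ takes $y_0$ to a state $y(t_1)$ of norm less than $\delta$. Next, apply Theorem \ref{thm:app}(i) with viscosity $-\nu$, initial state $-y_1$, target $0$ and the time reflection of $\cO_3$. In view of \eqref{rev}, this gives a solution on $[t_2,T]$, controlled in $\cO_3$, with $\|y(t_2)\|_X<\delta$ and $y(T)=y_1$. Finally, Proposition \ref{prop:loc} joins $y(t_1)$ to $y(t_2)$ with a control in $\cO_2$.
\end{proof}

\appendix

\section{The moment lemma}\label{app:mom}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
We first replace $F_n$ by a pure power. Let $n=n_0+k$ with $k\ge0$ an integer. For $\xi>0$, Taylor's formula gives
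\[
1=e^{-\xi}\sum_{j=0}^k\frac{\xi^j}{j!}+E_k(\xi),\qquad0\le E_k(\xi)\le\frac{\xi^{k+1}}{(k+1)!}.
\]
Take $\xi=1/(4\alpha t)$, multiply by $t^{n-1}e^{-\sigma t}$ and integrate over $t>0$. We obtain
\[
\Gamma(n)\sigma^{-n}=\sum_{j=0}^k\frac{F_{n-j}(\sigma)}{(4\alpha)^j\,j!}+R_k(\sigma),
\]
where, for each integer $s\ge0$,
\[
|R_k^{(s)}(\sigma)|\le\frac{\Gamma(n_0-1+s)\,\sigma^{-(n_0-1+s)}}{(4\alpha)^{k+1}(k+1)!}.
\]
The distribution $g$ has finite order and compact support in $(0,\infty)$. Thus
\[
|\langle g,R_k\rangle|\le\frac{C}{(4\alpha)^{k+1}(k+1)!}\le C'\mu^{-n}.
\]
Since $n_0\ge2$, we have $1\le\Gamma(n-j)\le\Gamma(n)$ for $0\le j\le k$. The hypothesis therefore gives
\begin{equation}\label{powers}
|\langle g,\sigma^{-n}\rangle|\le C\sum_{j=0}^k\frac{\mu^{j-n}}{(4\alpha)^j\,j!}+C'\mu^{-n}\le C''\mu^{-n}.
\end{equation}

Now let $g_1=\sigma^{1-n_0}g$, and consider its Cauchy transform $\Phi(z)=\langle g_1,(\sigma-z)^{-1}\rangle$. It is holomorphic outside the support of $g$, and near $z=0$
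\[
\Phi(z)=\sum_{k\ge0}\langle g,\sigma^{-n_0-k}\rangle z^k .
\]
By \eqref{powers}, this series converges in the disc $|z|<\mu$. Its sum agrees with $\Phi$ in the upper and in the lower half of the disc. Hence $\Phi(\cdot+i\eta)-\Phi(\cdot-i\eta)\to0$ locally uniformly on $(0,\mu)$ as $\eta\to0^+$. This difference tends to $2\pi i\,g_1$ in the sense of distributions, so $g=0$ in $(0,\mu)$.
\end{proof}

\section{Rough domains and boundary controls}\label{app:rough}

Let $\Om\subset\R^N$ be any bounded connected open set, and let $V$ still be the closure of $\cV$ in $H^1(\Om)^N$. A solution of \eqref{NSV} now means a function $y\in H^1(0,T;V)$ that satisfies the equation against test fields in $\cV$.

\begin{theorem}\label{thm:rough}
In this setting, Theorem \ref{thm:app} holds with $V$ in place of $X$.
\end{theorem}

\begin{proof}
Give $V$ the scalar product $(y,z)_V=(y,z)+\alpha(\nabla y,\nabla z)$, and define $L:H^{-1}(\Om)^N\to V$ by $(Lf,z)_V=\langle f,z\rangle$ for $z\in V$. Then \eqref{Lprop} holds, and the system is again equivalent to \eqref{ODE}. The maps $M$ and $B$ are bounded on $V$, because $H_0^1(\Om)\subset L^4(\Om)$. Lemma \ref{lem:wp} holds in $V$, global existence being given by the energy identity alone. The continuous linear forms on $V$ are $\ell_\varphi=(\cdot,\varphi)_V$ with $\varphi\in V$, and they satisfy $\ell_\varphi(Lf)=\langle f,\varphi\rangle$.

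Section \ref{sec:fixed} thus applies without change, and Proposition \ref{prop:key} is needed only for $\varphi\in V\subset L^4(\Om)^N$. In its proof, replace the norm of $H^2(\Om_r)$ by
\[
\|h\|_*=\|h\|_{L^4(\Om_r)}+\|\nabla h\|_{L^2(\Om_r)} .
\]
H\"older's inequality gives \eqref{beta} for this norm. Formula \eqref{corr} gives $\|c_i[g_k]\|_*\le C\|w_k\|_{C^2(\overline\Om)}$, and hence \eqref{sizes}. No other step involves the boundary.
\end{proof}

\begin{corollary}
Let $\Om$ be smooth and let $\Gamma_0$ be a nonempty relatively open subset of $\partial\Om$. For all $T>0$, $y_0,y_1\in V$ and $\eps>0$, there is a divergence-free $y\in H^1(0,T;H^1(\Om)^N)$ that solves the first equation of \eqref{NSV} with $v=0$ and satisfies
\[
y=0\ \text{ on }(\partial\Om\setminus\Gamma_0)\times(0,T),\qquad y(\cdot,0)=y_0,\qquad\|y(\cdot,T)-y_1\|_{H^1(\Om)}<\eps .
\]
\end{corollary}

\begin{proof}
Let $U$ be a ball centred on $\Gamma_0$ with $\overline U\cap\partial\Om\subset\Gamma_0$. Extend $y_0$ and $y_1$ by zero to $\Om\cup U$. Apply Theorem \ref{thm:rough} in that domain with $\cO=(U\setminus\overline\Om)\times(0,T)$, and restrict the solution to $\Om$.
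\end{proof}

\end{document}
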